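# Short proofs of the Auffinger–Chen theorems for spherical bipartite spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Auffinger and Chen on the free energy and overlaps of the spherical bipartite model at high temperature. Integration by parts on the sphere gives an exact identity for the overlaps, and the theorem follows from it by a contraction estimate. The overlap bound improves from $\log^2N/N$ to the optimal order $1/N$. In an independent section we prove their bounds on the number of local minima without any result on random matrix spectra.

## 1. Results and previous work

### The model

Fix $\gamma_1,\gamma_2>0$ with $\gamma_1+\gamma_2=1$. Let $N=N_1+N_2$, and assume $\delta_N:=|N_1/N-\gamma_1|\to0$. The index $s\in\{1,2\}$ labels the species. A configuration is $\sigma=(\sigma_1,\sigma_2)$ with $\sigma_s\in\mathbb R^{N_s}$ and $|\sigma_s|^2=N_s$. Let $\lambda$ be the uniform probability measure on configurations.

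Let
$$\xi(x)=\sum_{p_1,p_2\ge1}\beta_{p_1,p_2}^2\,x_1^{p_1}x_2^{p_2}$$
converge in a neighbourhood of $[-1,1]^2$. Let $H$ be the smooth centered Gaussian field with
$$\mathbb E H(\sigma)H(\sigma')=N\xi\Big(\frac{\sigma_1\cdot\sigma_1'}{N_1},\frac{\sigma_2\cdot\sigma_2'}{N_2}\Big).$$
Write $\sigma^0$ for the all-ones configuration. Given $h_1,h_2\in\mathbb R$, put
$$\mathcal H(\sigma)=H(\sigma)+\sum_sh_s\,\sigma_s^0\cdot\sigma_s,\qquad Z=\int e^{\mathcal H}d\lambda,\qquad F_N=\frac1N\mathbb E\log Z.$$

Let $\sigma^1,\sigma^2,\sigma^3$ be independent samples from the Gibbs measure $Z^{-1}e^{\mathcal H}d\lambda$. We write $\langle\cdot\rangle$ for the average over them and $\nu=\mathbb E\langle\cdot\rangle$. For $0\le k,l\le3$, set
$$R^s_{kl}=\frac{\sigma^k_s\cdot\sigma^l_s}{N_s},\qquad R_{kl}=(R^1_{kl},R^2_{kl}).$$
Thus $R^s_{12}$ is an overlap and $R^s_{01}$ is a magnetization. Finally, for $x\in[0,1)^2$, define
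$$P(x)=\frac{\xi(1,1)-\xi(x)}2+\sum_s\frac{\gamma_s}2\Big(h_s^2(1-x_s)+\frac{x_s}{1-x_s}+\log(1-x_s)\Big).$$

### The main theorem

The following is Theorem 1 of Auffinger and Chen [1], with a better rate in (ii).

**Theorem 1.** *There are $M_0,C>0$, depending only on $\gamma_1$, such that the following hold whenever $\xi(1,1),|h_1|,|h_2|<M_0$.*

*(i) The system*
$$h_s^2+\frac{\partial_s\xi(q)}{\gamma_s}=\frac{q_s}{(1-q_s)^2},\qquad s=1,2,\tag{1}$$
*has a unique solution $q\in[0,1)^2$, and $\lim_N F_N=P(q)=\min_{[0,1)^2}P$.*

*(ii) For $s=1,2$,*
$$\nu\big[(R^s_{12}-q_s)^2\big]+\nu\big[(R^s_{01}-h_s(1-q_s))^2\big]\le C\Big(\frac1N+\delta_N^2\Big).$$

The proof in [1] assumes $\delta_N=O(1/N)$; the condition $o(N)$ in its introduction is a misprint. Under this assumption our bound is $O(1/N)$, in place of $O(\log^2N/N)$.

When $h=0$ we have $q=0$, and Cauchy–Schwarz gives
$$\langle(R^s_{12})^2\rangle=N_s^{-2}\,\|\langle\sigma_s\sigma_s^{\mathsf T}\rangle\|_{\rm HS}^2\ge 1/N_s.$$
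So the order $1/N$ is optimal, and a constant valid for all $N$ must depend on $\gamma_1$.

### Previous work

The proof in [1] interpolates to a model with linear Hamiltonian and propagates exponential moments of the overlaps by Latała's argument. It chooses the centering by Brouwer's theorem. At the endpoint it needs concentration and centering estimates adapted from Panchenko's spherical cavity method [2], and it invokes the Crisanti–Sommers formula [3]. For one species, [2] obtains variances of order $1/N$ by a long cavity computation.

For $h=0$, the high-temperature free energy also follows from the second moment method; see Subag [4]. Baik and Lee [5] treat $\xi=\beta^2x_1x_2$ with $h=0$ at all noncritical temperatures. Chen and Mourrat [6] recently identified the limiting free energy at all temperatures and fields, using Hamilton–Jacobi equations, probability cascades and cavity computations. Their result is much more general than (i), and its proof is much longer. I know of no earlier proof of the whole theorem simpler than that of [1].

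### What is new

The exact identity (3) below replaces the interpolation, the cavity estimates and the endpoint computation. Its proof uses only the divergence theorem and Gaussian integration by parts. No result about spin glasses is quoted.

Only $\xi(1,1)$ and the fields are assumed small. In [1], the first two derivatives of $\xi$ are also treated as uniformly small. Under that convention, Step 3 below can be omitted.

Several ideas are borrowed. Identity (3) is of Schwinger–Dyson or Stein type. Chatterjee [7] used Stein's method to avoid the cavity method in the SK model, taking overlap concentration as an input. Bounding the overlap variance by a small multiple of itself is familiar from Talagrand's high-temperature arguments [8]. Recovering the free energy by differentiating in the temperature is standard, and is noted in [2].

## 2. Proof of Theorem 1

Put $\varepsilon=\max\{\xi(1,1),|h_1|,|h_2|\}$. Constants $C$ depend only on $\gamma_1$, and $\varepsilon\le1/2$ is small in terms of $\gamma_1$.

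For $|x|<1$ we have $p|x|^{p-1}\le1+|x|+\dots+|x|^{p-1}\le(1-|x|)^{-1}$. Also $p2^{1-p}\le1$ and $p(p-1)2^{2-p}\le3$ for all integers $p\ge1$. Hence
$$|\partial_s\xi(x)|\le\frac{\varepsilon}{1-|x_s|}\ \text{ on }(-1,1)^2,\qquad|\partial_s\partial_{s'}\xi|\le3\varepsilon\ \text{ on }[-\tfrac12,\tfrac12]^2.\tag{2}$$

### Step 1. The minimizer

Since $P(x)\to\infty$ as $\max_sx_s\to1$, the function $P$ has a minimizer in $[0,1)^2$. The derivative
$$\partial_sP(x)=\frac{\gamma_s}2\Big(\frac{x_s}{(1-x_s)^2}-h_s^2-\frac{\partial_s\xi(x)}{\gamma_s}\Big)$$
is nonpositive when $x_s=0$. So it vanishes at a minimizer, even one on the boundary. Every minimizer therefore solves (1).

Solutions of (1) are the fixed points of the map
$$\Psi_s(x)=(1-x_s)^2\big(h_s^2+\partial_s\xi(x)/\gamma_s\big).$$
By (2), $0\le\Psi_s\le C\varepsilon\le1/2$ on $[0,1)^2$, and $\Psi$ is $C\varepsilon$-Lipschitz on $[0,\frac12]^2$. Thus the solution $q$ is unique and lies in $[0,\frac12]^2$.

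### Step 2. An exact identity

Let $R$ be the vector of the twelve numbers $R^s_{kl}$ with $0\le k<l\le3$. Fix a species $s$ and $j\in\{0,2\}$. Define
$$T_l=R^s_{jl}-R^s_{1j}R^s_{1l},\qquad\Phi(R)=h_sT_0+\frac N{N_s}\Big(\partial_s\xi(R_{12})\,T_2-2\,\partial_s\xi(R_{13})\,T_3\Big).$$

**Lemma 2.** *For every $c\in\mathbb R$,*
$$\nu\big[(R^s_{1j}-c)\,(R^s_{1j}-\Phi(R))\big]=\frac{1-c\,\nu[R^s_{1j}]}{N_s}.\tag{3}$$

*Proof.* Put $g=R^s_{1j}-c$. On the sphere of the variable $\sigma^1_s$, consider the tangent vector field
$$V=\sigma^j_s-R^s_{1j}\,\sigma^1_s.$$
It is the spherical gradient of the linear function $\sigma^1_s\mapsto\sigma_s^j\cdot\sigma_s^1$, so $\operatorname{div}V=-(N_s-1)R^s_{1j}$. Moreover, $V\cdot\sigma^l_s=N_sT_l$ and $\partial_Vg=1-(R^s_{1j})^2$. The divergence theorem for $g\,e^{\mathcal H(\sigma^1)}V$ gives
$$(N_s-1)\langle gR^s_{1j}\rangle=\big\langle1-(R^s_{1j})^2\big\rangle+N_sh_s\langle gT_0\rangle+\langle g\,\partial_VH(\sigma^1)\rangle.\tag{4}$$

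For fixed configurations, differentiating the covariance gives
$$\mathbb E\big[\partial_VH(\sigma^1)\,H(\sigma^l)\big]=N\partial_s\xi(R_{1l})\,T_l.$$
This is zero for $l=1$, because $T_1=0$. Gaussian integration by parts against the weight $e^{\mathcal H(\sigma^1)+\mathcal H(\sigma^2)}/Z^2$ therefore yields
$$\nu\big[g\,\partial_VH(\sigma^1)\big]=N\,\nu\big[g\,\big(\partial_s\xi(R_{12})T_2-2\,\partial_s\xi(R_{13})T_3\big)\big].$$
Insert this in the expectation of (4), and use $1-(R^s_{1j})^2+gR^s_{1j}=1-cR^s_{1j}$. ∎

In proving (ii) we may assume $N_s\ge\max\{5,\gamma_sN/2\}$ for both species. Otherwise $1/N+\delta_N^2\ge1/C$, and the claim is trivial.

Put $m_s=h_s(1-q_s)$. Let $Q\in[-\frac12,\frac12]^{12}$ be the predicted value of $R$, namely $Q^s_{0l}=m_s$ and $Q^s_{kl}=q_s$ for distinct $k,l\ge1$. With $u=\partial_s\xi(q)/\gamma_s$, equation (1) reads $(h_s^2+u)(1-q_s)^2=q_s$. If $N/N_s$ is replaced by $1/\gamma_s$, then $\Phi(Q)$ becomes
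$$\begin{aligned}
j=2:&\quad h_sm_s(1-q_s)+u\big(1-q_s^2-2q_s(1-q_s)\big)=(h_s^2+u)(1-q_s)^2=q_s,\\
j=0:&\quad h_s(1-m_s^2)-u\,m_s(1-q_s)=h_s-h_s(h_s^2+u)(1-q_s)^2=m_s.
\end{aligned}$$
In both cases, therefore,
$$|\Phi(Q)-Q^s_{1j}|\le C\delta_N.\tag{5}$$

### Step 3. Large overlaps are negligible

Define
$$U=\sum_{s}\sum_{k<l}\frac{\mathbf 1\{|R^s_{kl}|>1/2\}}{1-|R^s_{kl}|}.$$
By Jensen's inequality, $Z\ge\exp\int H\,d\lambda$. So the law of $(\sigma^1,\sigma^2)$ under $\nu$ has density, with respect to $\lambda\otimes\lambda$, at most
$$\mathbb E\exp\Big(\mathcal H(\sigma^1)+\mathcal H(\sigma^2)-2\int H\,d\lambda\Big)\le e^{10\varepsilon N}.$$
Indeed, the exponent is Gaussian with mean at most $2\varepsilon N$ and standard deviation at most $4\sqrt{\varepsilon N}$.

Each $R^s_{kl}$ involves at most two samples. Under the uniform measure its density is at most $\sqrt{N_s}\,(1-x^2)^{(N_s-3)/2}$. Hence, for small $\varepsilon$,
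$$\nu[U]\le C\sqrt N\,e^{10\varepsilon N}\sum_s(3/4)^{N_s/2}\le C/N.\tag{6}$$

### Step 4. Concentration

By (2), $\Phi$ is $C\varepsilon$-Lipschitz on $[-\frac12,\frac12]^{12}$. Outside this cube we have $U\ge2$, and (2) gives $|\Phi(R)|\le CU$. Together with (5), this shows that almost surely
$$|\Phi(R)-Q^s_{1j}|\le C\big(\varepsilon|R-Q|+\delta_N+U\big).$$

Put $\Delta=\nu\big[|R-Q|^2\big]$. Apply (3) with $c=Q^s_{1j}$, and then use (6):
$$\nu\big[(R^s_{1j}-c)^2\big]\le\nu\big[(R^s_{1j}-c)(\Phi(R)-c)\big]+\frac2{N_s}\le C\Big(\varepsilon\Delta+\delta_N\sqrt\Delta+\frac1N\Big).$$
By symmetry of the samples, each of the twelve terms of $\Delta$ equals the left side for some $(s,j)$. Thus
$$\Delta\le C\big(\varepsilon\Delta+\delta_N\sqrt\Delta+1/N\big).$$
For small $\varepsilon$ this gives $\Delta\le C(1/N+\delta_N^2)$, which proves (ii).

### Step 5. The free energy

For $t\in[0,1]$, replace $\mathcal H$ by $t\mathcal H$. This replaces $(\xi,h)$ by $(t^2\xi,th)$ and preserves the smallness assumption. Denote the corresponding objects by $F_N(t)$, $\nu_t$, $P_t$ and $q(t)$. Then
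$$P_t=P_0+\frac{t^2}2\,a,\qquad a(x)=\xi(1,1)-\xi(x)+\sum_s\gamma_sh_s^2(1-x_s).$$

By uniqueness and compactness, $q(t)$ is continuous. By minimality, $\min P_{t'}-\min P_t$ lies between $\frac12(t'^2-t^2)a(q(t'))$ and $\frac12(t'^2-t^2)a(q(t))$. Hence
$$\frac d{dt}\min P_t=t\,a(q(t)).$$

On the other hand, Gaussian integration by parts and (ii) give
$$F_N'(t)=t\big(\xi(1,1)-\nu_t[\xi(R_{12})]\big)+\sum_s\frac{N_s}Nh_s\,\nu_t[R^s_{01}]\longrightarrow t\,a(q(t)).$$
These derivatives are uniformly bounded, and $F_N(0)=0=\min P_0$. Integrating over $[0,1]$ gives $F_N\to\min P$. With Step 1, this proves (i) and completes the proof of Theorem 1. ∎

## 3. Supplement: the number of local minima

The second result of [1] is independent of the first, and this section uses its own notation. Let $\mathrm{Crt}_N(t)$ be the number of local minima of $H$ with $H\le Nt$. Let $\Sigma_-(t)$ and $\Sigma_+(t)$ be the lower and upper limits of $N^{-1}\log\mathbb E\,\mathrm{Crt}_N(t)$.

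**Theorem 3** ([1, Theorem 2]). *Suppose $\xi(1,1)=1$ and $\xi\ne x_1x_2$. There are continuous functions $J,K:\mathbb R\to\mathbb R$ with $J\le\Sigma_-\le\Sigma_+\le K$, such that $J(t)>0$ for some $t$ and $K(t)\to-\infty$ as $t\to-\infty$.*

The statement in [1] is written with a limit, but the argument there bounds $\Sigma_-$ and $\Sigma_+$ without proving that they agree. I do not prove that they agree either. McKenna [9] proved this, with an exact formula, when $\partial_1^2\xi(1,1)$ and $\partial_2^2\xi(1,1)$ are positive.

The proof in [1] uses one-species complexity formulas, large deviations for the GOE and the Marchenko–Pastur edge. The proof in [9] uses the matrix Dyson equation.

We use instead the observation that expected determinants, restricted to positive definite matrices, satisfy the matching polynomial recursion as an inequality. The induction that exploits this recursion is that of Heilmann and Lieb [10]. The use of radial derivatives and the stability condition below follow Huang and Sellke [11].

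### The Kac–Rice formula

Put $\det_+X=\det X\cdot\mathbf 1\{X\succ0\}$. We quote the Kac–Rice formula [12, Chapter 6] in the following form. Let $f$ be a smooth Gaussian field on a compact Riemannian manifold, whose gradient at each point $x$ has a density $\varphi_x$. Then the mean number of local minima with $f\le b$ is
$$\int\varphi_x(0)\,\mathbb E\big[{\det}_+\nabla^2f(x)\,\mathbf 1\{f(x)\le b\}\,\big|\,\nabla f(x)=0\big]\,dx.$$

Apply this to $f(x)=N^{-1/2}H(\sqrt{N_1}x_1,\sqrt{N_2}x_2)$ on the product of unit spheres, of dimensions $n_s=N_s-1$. Put
$$d=\nabla\xi(1,1),\qquad B=\nabla^2\xi(1,1),\qquad A=B+\operatorname{diag}d.$$
The entries of $B$ are nonnegative, and $d_1,d_2,B_{12}>0$. Operations and inequalities on vectors, such as $\gamma=(\gamma_1,\gamma_2)$, are coordinatewise.

Fix a point and an orthonormal tangent basis of each sphere. When a tangent index $i$ appears as a subscript of a two-component vector or of $B$, it stands for its species. Differentiating the covariance $\xi(x_1\cdot y_1,x_2\cdot y_2)$ shows the following.

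- The gradient has independent $N(0,d_i)$ entries.
- The Hessian is $W+\operatorname{diag}(\rho_i)$, where $\rho_s=-x_s\cdot\nabla_{x_s}f$ is minus the radial derivative. The symmetric matrix $W$ has independent $N(0,(1+\delta_{ij})B_{ij})$ entries for $i\le j$.
- We have $\operatorname{Cov}\rho=A$, $\mathbb E f\rho=-d$ and $\mathbb Ef^2=1$.
- The gradient, $W$ and $(\rho,f)$ are independent.

The unit $n$-sphere has volume $(2\pi e/n)^{n/2}e^{o(n)}$. Hence
$$\mathbb E\,\mathrm{Crt}_N(t)=e^{N\kappa+o(N)}\,\mathbb E\big[D_N(\rho/\sqrt N)\,\mathbf 1\{f\le\sqrt Nt\}\big],\tag{7}$$
where
$$\kappa=\frac12-\frac12\sum_s\gamma_s\log(\gamma_sd_s),\qquad D_N(r)=\mathbb E\,{\det}_+\big(W/\sqrt N+\operatorname{diag}(r_i)\big).$$

### The upper bound

Let $Y=(W+\operatorname{diag}(\rho_i))/\sqrt N$ and $n=N-2$. Each $Y_{ii}$ is a centered Gaussian of variance $O(1/N)$. The inequalities of Hadamard and Hölder give
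$$\mathbb E({\det}_+Y)^2\le\mathbb E\prod_iY_{ii}^2\le\max_i\mathbb EY_{ii}^{2n}\le e^{O(N)}.$$
By Cauchy–Schwarz in (7), we may take $K(t)=K_0-\frac14\min(t,0)^2$ for some constant $K_0=K_0(\xi,\gamma)$.

### A determinant bound

Put $\ell(y)=\sum_s\gamma_s\log(\gamma_s/y_s)$. Call a vector $m>0$ *stable* if $\operatorname{diag}(\gamma/m^2)\succeq B$.

**Lemma 4.** *If $m$ is stable and $r>r^0:=\gamma/m+Bm$, then*
$$\liminf_N\frac1N\log D_N(r)\ge\ell(m)+\frac12\,m\cdot Bm.$$

*Proof.* Let $X=W/\sqrt N+\operatorname{diag}(r_i)$. For a set $S$ of indices, let $X_S$ be the principal submatrix and put $D(S)=\mathbb E\det_+X_S$, with $D(\emptyset)=1$.

For $i\notin S$, Sylvester's criterion gives $\det_+X_{S+i}\ge\mathbf 1\{X_S\succ0\}\det X_{S+i}$. Expand the last determinant along row and column $i$, and take expectations. Since $X_S\succ0$ implies $X_{S-j}\succ0$, we get
$$D(S+i)\ge r_iD(S)-\frac1N\sum_{j\in S}B_{ij}D(S-j).$$

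Suppose that $y>0$ and $\tau>0$ satisfy $r\ge\gamma/y+\tau By$. Then, whenever $S$ has at most $\tau\gamma_sN$ indices of each species $s$,
$$D(S+i)\ge(\gamma_i/y_i)\,D(S).\tag{8}$$
This follows by induction on $|S|$. The induction hypothesis gives $D(S-j)\le(y_j/\gamma_j)D(S)$, so the subtracted term is at most $\tau(By)_iD(S)$.

We now choose $y$ for each $\tau\in[0,1]$. On the box $0<y\le m$, minimize
$$\Lambda_\tau(y)=\ell(y)+r^0\cdot y-1-\frac\tau2\,y\cdot By,$$
and call the minimum $\psi(\tau)$. The function $\Lambda_\tau$ diverges as $y_s\downarrow0$, and $\partial_s\Lambda_\tau\ge0$ on the face $y_s=m_s$. So a minimizer exists and satisfies
$$r^0=\gamma/y+\tau By.$$
In particular, it lies in the compact box $\gamma/r^0\le y\le m$.

Stability makes $\Lambda_\tau$ convex, and strictly convex for $\tau<1$. Thus the minimizer $y(\tau)$ is unique and continuous on $[0,1)$, and we may take $y(1)=m$.

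The critical point equation gives $\psi=\ell(y)+\frac\tau2y\cdot By$. As in Step 5, $\psi'=-\frac12y\cdot By$ for $\tau<1$. Hence $(\tau\psi)'=\ell(y(\tau))$. Since $\psi$ is continuous on $[0,1]$,
$$\int_0^1\ell(y(\tau))\,d\tau=\psi(1)=\ell(m)+\frac12\,m\cdot Bm.\tag{9}$$

Choose $\eta>0$ with $r^0+\eta Bm\le r$. Add the indices one at a time in $M$ stages, so that $\lfloor kn_s/M\rfloor$ indices of species $s$ are present after stage $k$. For large $N$, inequality (8) applies throughout stage $k$ with $y=y(k/M)$ and $\tau=k/M+\eta$. Multiplying these inequalities gives
$$\liminf_N\frac1N\log D_N(r)\ge\frac1M\sum_{k=1}^M\ell(y(k/M)).$$
Let $M\to\infty$ and use (9). ∎

### The lower bound

Let $m$ be stable, and let $v>0$ satisfy $Av\ge\gamma/m+Bm$. Fix $\theta>1$. Tilting by $e^{\theta\sqrt Nv\cdot\rho}$ shows that $(\rho,f)$ lies within distance $1$ of $\theta\sqrt N(Av,-d\cdot v)$ with probability
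$$\exp\big(-\tfrac12N\theta^2\,v\cdot Av+O(\sqrt N)\big).$$
On this event, for large $N$, we have $f\le-\sqrt N\,d\cdot v$ and $\rho/\sqrt N\ge\frac{1+\theta}2Av$. The function $D_N$ is nondecreasing. So (7) and Lemma 4 give, on letting $\theta\downarrow1$,
$$\Sigma_-(-d\cdot v)\ge\kappa+\ell(m)+\frac12\,m\cdot Bm-\frac12\,v\cdot Av.\tag{10}$$

Every small $m>0$ is stable, and $v$ can then be taken arbitrarily large. Hence the nondecreasing function $\Sigma_-$ is finite everywhere, and $J(t)=\int_{t-1}^t\Sigma_-$ is a continuous lower bound for it. It remains to make the right side of (10) positive.

For $c>0$, define
$$z_1=\frac{d_1}{B_{11}+cB_{12}},\qquad z_2=\frac{d_2}{B_{22}+B_{12}/c},\qquad m=\sqrt{\frac{\gamma z}d},\qquad w=m\,\frac{1-z}{1+z}.$$
This $m$ is stable, because
$$\operatorname{diag}(\gamma/m^2)-B=B_{12}\begin{pmatrix}c&-1\\-1&1/c\end{pmatrix}.\tag{11}$$

Both $w_s$ are bounded above. As $c\downarrow0$, the number $w_2$ is positive and of order $\sqrt c$, so $w_2>cw_1$. Symmetrically, $w_2<cw_1$ for large $c$. Choose $c$ with $w_2=cw_1$. By (11), $Bw=\gamma w/m^2=dw/z$.

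Since $\xi\ne x_1x_2$,
$$B_{s1}+B_{s2}-d_s=\sum_{p_1,p_2}\beta_{p_1,p_2}^2\,p_s(p_1+p_2-2)>0.$$
Thus $z_1<1$ if $c\ge1$, and $z_2<1$ if $c\le1$. As $w_1$ and $w_2$ have the same sign, both $z_s$ are less than $1$. Write $z_s=e^{-2\alpha_s}$ with $\alpha_s>0$, so that $w_s/m_s=\tanh\alpha_s$.

Take $v=m+w=2m/(1+z)$. Then $Av=Bm+dw/z+dv=Bm+\gamma/m$, so (10) applies. Moreover,
$$v\cdot Av-m\cdot Bm=v\cdot(\gamma/m)+m\cdot Bw=1+2\sum_s\gamma_s\tanh\alpha_s,$$
while $\kappa+\ell(m)=\frac12+\sum_s\gamma_s\alpha_s$. Therefore
$$\Sigma_-(-d\cdot v)\ge\sum_s\gamma_s(\alpha_s-\tanh\alpha_s)>0.$$
This proves Theorem 3. ∎
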